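\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand\Abf{\mathbf{A}}
\newcommand\Sbf{\mathbf{S}}
\newcommand\Cbb{\mathbb{C}}
\newcommand\Fbb{\mathbb{F}}
\newcommand\Hbb{\mathbb{H}}
\newcommand\Pbb{\mathbb{P}}
\newcommand\Qbb{\mathbb{Q}}
\newcommand\Rbb{\mathbb{R}}
\newcommand\Tbb{\mathbb{T}}
\newcommand\Ubb{\mathbb{U}}
\newcommand\Zbb{\mathbb{Z}}
\newcommand\dom{\operatorname{dom}}
\newcommand\cof{\operatorname{cof}}
\newcommand\res{\mathord{\upharpoonright}}

\title{Realizing every pattern of nonvanishing of $\lim^n \mathbf{A}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Abf$ be the inverse system of abelian groups of Marde\v{s}i\'c and Prasolov.
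We show that for every set $X$ of positive integers it is consistent, relative to a weakly compact cardinal, that $\lim^n\Abf\ne0$ exactly when $n\in X$.
Under that hypothesis, this answers a question of Bergfalk, Hru\v{s}\'ak, and Lambie-Hanson.
Without large cardinals, we obtain a model of $\mathfrak b=\mathfrak d=2^{\aleph_0}=\omega_{\omega+1}$ in which $\lim^n\Abf\neq0$ for all $n\geq1$.
This lowers the value $\omega_{\omega+2}$ in a theorem of Bannister and Moore to the least possible one.
\end{abstract}

\maketitle

\section{Introduction}

For $x\in\omega^\omega$ let $I(x)=\{(i,j)\in\omega\times\omega\mid j\leq x(i)\}$.
The groups $\bigoplus_{I(x)}\Zbb$, together with the restriction maps, form an inverse system $\Abf$.
The vanishing of its derived limits is necessary for the additivity of strong homology \cite{MP}, and it also enters into computations with condensed abelian groups (see \cite{condensed}).

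It is consistent that $\lim^n\Abf=0$ for all $n\geq 1$.
Bergfalk and Lambie-Hanson \cite{BLH} proved this from a weakly compact cardinal, and with Hru\v{s}\'ak \cite{BHLH} they removed that hypothesis.
On the other hand, each $\lim^n\Abf$ is consistently nonzero \cite{MP,B17,VV}; see \cite{CLH,Bannister,Casarosa} for later sufficient conditions.
The following question from \cite{BHLH}, repeated in \cite{CLH} and \cite{BM}, asks whether the different degrees constrain one another at all.

\begin{question}\label{question}
Is every set of positive integers equal to $\{n\geq 1\mid\lim^n\Abf\neq0\}$ in some model of ZFC?
\end{question}

Casarosa and Lambie-Hanson \cite{CLH} realized the sets $[2,n]$ and $[2,\infty)$.
Bannister and Moore \cite{BM} then realized $[1,n]$ with $\mathfrak b=\mathfrak d=\omega_n$, and $[1,\infty)$ with $\mathfrak b=\mathfrak d=\omega_{\omega+2}$.
To our knowledge, only intervals have been realized so far.
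Our main theorem covers all sets.

\begin{thm}\label{main}
Suppose that $\kappa$ is weakly compact, $2^\kappa=\kappa^+$, and $X$ is a set of positive integers.
Some ccc poset forces that $\mathfrak b=\mathfrak d=\kappa$ and that, for all $n\geq1$,
\[\lim\nolimits^n\Abf\neq0\iff n\in X.\]
\end{thm}

The hypothesis $2^\kappa=\kappa^+$ can be arranged by passing to $L[X]$.
We do not know whether a large cardinal is needed for a positive answer to Question \ref{question}.
The following cases do not require one.

\begin{thm}\label{zfc}
Assume GCH and let $\kappa$ be a regular cardinal.
\begin{enumerate}
\item If $\kappa>\omega_\omega$, then some ccc poset forces that $\mathfrak b=\mathfrak d=2^{\aleph_0}=\kappa$ and $\lim^k\Abf\neq0$ for all $k\geq1$.
\item If $2\leq n<\omega$ and $\kappa\geq\omega_n$, then some ccc poset forces that $\mathfrak b=\mathfrak d=\kappa$ and that, for $k\geq 1$, $\lim^k\Abf\neq0$ exactly when $k\leq n$.
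\end{enumerate}
\end{thm}

By Goblot's theorem \cite{Goblot}, $\mathfrak d\leq\omega_n$ implies $\lim^k\Abf=0$ for all $k>n$.
Since $\mathfrak d$ has uncountable cofinality, the value $\kappa=\omega_{\omega+1}$ in (1) is optimal.
Whether it can be attained was left open in \cite{CLH}, even for the degrees $k\geq2$.
Part (2) shows that for $m\geq3$, $\mathfrak b=\mathfrak d=\omega_m$ does not imply $\lim^m\Abf\neq0$.
So the weak diamonds cannot be dropped from \cite[Theorem A(2)]{CLH}.

The plan is as follows.
Our forcing adds a scale, a generic $n$-cocycle on the scale for each $n\in X$, and trivializations of the cocycles of all other degrees.
The difficulty is to see that the generic cocycles survive.
Sections \ref{triv-section} and \ref{tame-section} introduce the trivializing posets and a class of \emph{$n$-tame} iterations, which may trivialize cocycles on the scale in degrees above $n$.
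Section \ref{generic-section} shows that such iterations keep a generic $n$-cocycle nontrivial.
Our forcing need not be $n$-tame, because it may also trivialize cocycles of degree below $n$.
In section \ref{scheme-section} we show that it embeds into an $n$-tame iteration, provided that each of these cocycles was already trivial in a suitable $n$-tame extension.
Theorem \ref{zfc} follows in section \ref{zfc-section}.
In section \ref{wc-section} we use weak compactness to meet the proviso and prove Theorem \ref{main}.

Several ingredients come from earlier work.
Our generic cocycles are higher-dimensional versions of the coherent family added by the linear iteration of \cite[\S5]{BM}, whose iterands descend from Kunen's poset for splitting a gap (see \cite{Baumgartner}).
The use of higher-dimensional $\Delta$-systems and subdivision at a weakly compact cardinal follows \cite{BLH,BBMT}; see also \cite{LH}.
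Lemma \ref{subscheme} is the usual argument for matrix iterations \cite{BS,BF}.
Lemma \ref{swap} is in the spirit of Kunen's observation \cite{Kunen} that adding an object and then destroying it can amount to Cohen forcing.
Enlarging a ccc iteration by means of an elementary embedding is an idea of Shelah \cite{Shelah}.

\section{Trivializing cocycles}\label{triv-section}

Let $\Fbb$ be the countable group $\bigoplus_{\omega\times\omega}\Zbb$.
Fix a sequence $\langle I_v\mid v\in D\rangle$ of subsets of $\omega\times\omega$.
We call the elements of $D$ \emph{vertices}, and for a tuple $\sigma$ of vertices we put $I_\sigma=\bigcap_iI_{\sigma(i)}$.
A \emph{$k$-cochain} is an alternating map $c\colon D^{k+1}\to\Fbb$ such that each $c(\sigma)$ is supported in $I_\sigma$.
Its coboundary is
\[dc(\sigma)=\sum_i(-1)^ic(\sigma^i)\res I_\sigma,\]
where $\sigma^i$ is $\sigma$ with its $i$th entry deleted.
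We call $c$ a \emph{cocycle} if $dc=0$, and \emph{trivial} if $c=db$ for some cochain $b$.
For $u\subseteq D$, $c\res u$ is the restriction of $c$ to tuples from $u$.

Write $\Delta(U)$ for the simplicial complex of all finite subsets of $U$.
For $z\in\omega\times\omega$, let $U_z=\{v\mid z\in I_v\}$ and $c_z(\sigma)=c(\sigma)(z)$.
Then $c_z$ is an ordinary simplicial cochain on $\Delta(U_z)$, and $(dc)_z=d(c_z)$.
Since simplices are acyclic, for $k\geq 1$ the $k$-cocycles are just the coboundaries $d\Phi$ of the $k$-coherent families $\Phi$ of the literature.
Moreover $d\Phi$ is trivial if and only if $\Phi$ is \cite[Lemma 2.5]{BLH}.
In these terms, \cite[\S2.2]{BLH} and \cite[Propositions 2.4 and 2.5]{CLH} give the following.

\begin{lem}\label{known}
Suppose $\langle x_\alpha\mid\alpha<\kappa\rangle$ is $<^*$-increasing, $I_\alpha=I(x_\alpha)$, and $k\geq1$.
\begin{enumerate}
\item A $k$-cocycle is trivial if its restriction to some cofinal subset of $\kappa$ is trivial.
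\item If the sequence is cofinal in $(\omega^\omega,<^*)$, then $\lim^k\Abf=0$ if and only if every $k$-cocycle is trivial.
\end{enumerate}
\end{lem}

\begin{defn}
Let $c$ be an $m$-cocycle, where $m\geq1$.
The poset $\Tbb(c)$ consists of all $(u,t)$ such that $u\subseteq D$ is finite, $t$ is an $(m-1)$-cochain on $u$, and $dt=c\res u$.
It is ordered by extension in both coordinates.
\end{defn}

The \emph{depth} of a finite nonempty family of sets is the largest number of terms in a strictly decreasing chain of intersections of nonempty subfamilies.
Thus one set has depth $1$, and two sets have depth at most $2$.

\begin{lem}\label{amalgam}
Let $c$ be an $m$-cocycle and let $(u_i,t_i)$ be finitely many conditions in $\Tbb(c)$.
Suppose that $t_i$ and $t_j$ always agree on $u_i\cap u_j$ and that the family of the $u_i$ has depth at most $m$.
Then for every finite set of vertices $w\supseteq\bigcup_iu_i$ there is a common extension of the form $(w,t)$.
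\end{lem}

\begin{proof}
We first show that if the $u_i$ have depth at most $p$ and $U$ is any set, then $K=\bigcup_i\Delta(u_i\cap U)$ has $\tilde H^q(K;\Zbb)=0$ for all $q\geq p-1$.
We may assume that the $u_i$ are distinct, and we induct on their number.
The case of one set is clear.
Otherwise $p\geq2$.
Let $u_0$ be maximal under inclusion, and put $K'=\bigcup_{i\neq0}\Delta(u_i\cap U)$ and $K''=\Delta(u_0\cap U)$.
The sets $u_0\cap u_i$ for $i\neq0$ are proper subsets of $u_0$, so they have depth at most $p-1$.
By induction, the outer terms vanish in the Mayer--Vietoris sequence
\[\tilde H^{q-1}(K'\cap K'')\to\tilde H^q(K)\to\tilde H^q(K')\oplus\tilde H^q(K'').\]

We now define $t_z$ for each $z$.
For all but finitely many $z$, the cochains $(c\res w)_z$ and $(t_i)_z$ all vanish, and we put $t_z=0$.
For any other $z$, choose $s$ on $\Delta(w\cap U_z)$ with $ds=c_z$.
The cochains $(t_i)_z-s$ combine to an $(m-1)$-cocycle on $\bigcup_i\Delta(u_i\cap U_z)$.
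By the first paragraph, this cocycle is $d\theta$ for some $\theta$ in the augmented cochain complex.
Extend $\theta$ by zero to $\Delta(w\cap U_z)$ and put $t_z=s+d\theta$.
\end{proof}

In particular, $\Tbb(c)$ adds a cochain $t$ on all of $D$ with $dt=c$.

We will use these posets to build cochains one vertex at a time.
Suppose that $\beta$ is an ordinal, $e$ is an $(m+1)$-cocycle on $\beta+1$, and $b$ is an $m$-cochain on $\beta$ with $db=e\res\beta$.
Define a cochain for the sequence $\langle I_v\cap I_\beta\mid v<\beta\rangle$ by
\[c(\sigma)=b(\sigma)\res I_\beta-e(\beta,\sigma).\]
The equation $de(\beta,\cdot)=0$ says that $c$ is an $m$-cocycle.
If we extend $b$ to $\beta+1$ by setting $b(\beta,\tau)=t(\tau)$, then $db=e$ holds exactly when $dt=c$.
We write $\Tbb(b,e,\beta)$ for this $\Tbb(c)$, and regard it as the poset which extends $b$ to $\beta+1$.

\section{Tame iterations}\label{tame-section}

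From now on $\kappa$ is a regular uncountable cardinal.
A Hechler condition is a pair $(s,f)\in\omega^{<\omega}\times\omega^\omega$.
It asserts that the generic real $x$ extends the \emph{stem} $s$ and that $x(i)\geq f(i)$ for $i\geq|s|$.

\begin{defn}
Let $1\leq n\leq\omega$.
A finite support iteration $\Rbb=\langle\Rbb_\alpha,\dot\Qbb_\alpha\mid\alpha<\kappa\rangle$ is \emph{$n$-tame} if each $\dot\Qbb_\alpha$ names a finite support product, over an index set in $V$, of \emph{factors} of the following kinds:
\begin{itemize}
\item exactly one Hechler factor, which adds a real $x_\alpha$ and is Hechler forcing as computed in some intermediate model containing $x_\beta$ for all $\beta<\alpha$;
\item \emph{discrete} factors, each of which chooses one element from some nonempty subset of $\Fbb$;
\item factors $\Tbb(c)$, where $c$ is a cocycle of degree at least $n$ whose vertices are ordinals below $\alpha$.
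\end{itemize}
\end{defn}

The sequence $\langle x_\alpha\mid\alpha<\kappa\rangle$ is $<^*$-increasing.
A \emph{cochain on $\kappa$}, or on a subset of $\kappa$, will always refer to the sets $I_\alpha=I(x_\alpha)$.

A condition $r$ is \emph{determined} if for each $\alpha\in\dom(r)$, $r\res\alpha$ decides which factors $r(\alpha)$ uses and decides its \emph{entry} in each of them.
The entry is a stem, an element of $\Fbb$, or a pair $(u,t)$, according to the kind of factor.
We count the Hechler factor as used whenever $\alpha\in\dom(r)$.
An induction on $\max\dom(r)$ shows that the determined conditions are dense.

We identify a finite set of ordinals with its increasing enumeration, and call the elements of the domain of a tuple its \emph{places}.
Suppose that determined conditions $r_\sigma$ are indexed by such tuples $\sigma$.
Let $a_\sigma$ be a list without repetitions which begins with $\sigma$ and goes on to include the stages in $\dom(r_\sigma)$, the indices of the factors used, and the vertices occurring in the entries.
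The \emph{type} of $r_\sigma$ is the finite record of its stages, factors, and entries, with each item of $a_\sigma$ replaced by its position in $a_\sigma$.
There are only countably many types.

\begin{defn}
A set $Z$ of increasing $i$-tuples is \emph{aligned} if no ordinal occupies different places in two members of $Z$.
An assignment of lists $a_\sigma$ and types to the $\sigma\in Z$ is \emph{uniform} if the type is constant and each item $v$ of these lists has a \emph{label} $\ell(v)$, a partial function on $i$, such that:
\begin{itemize}
\item $v$ appears in $a_\sigma$ if and only if $\sigma$ extends $\ell(v)$;
\item $v$ has the same position in all the lists in which it appears.
\end{itemize}
A label is \emph{late} if the last place $i-1$ is in its domain.
\end{defn}

\begin{lem}\label{stage}
Suppose $\Rbb$ is $n$-tame, $1\leq i\leq n$, and $\langle r_\sigma\mid\sigma\in Z\rangle$ is uniform, where $Z$ is a finite aligned set of $i$-tuples.
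Fix $\alpha<\kappa$, let $Z_\alpha=\{\sigma\in Z\mid\alpha\in\dom(r_\sigma)\}$, and assume one of the following:
\begin{enumerate}
\item all members of $Z_\alpha$ have the same last entry;
\item no ordinal below $\alpha$ which appears in some $a_\sigma$, $\sigma\in Z_\alpha$, has a late label.
\end{enumerate}
Then the $r_\sigma(\alpha)$ for $\sigma\in Z_\alpha$ all have the same stem.
Any $q\in\Rbb_\alpha$ below all the $r_\sigma\res\alpha$ forces that they have a common extension with that stem.
\end{lem}

\begin{proof}
We treat one factor at a time.
By uniformity, the conditions which use it have the same stem, or the same element of $\Fbb$, or entries $(u_\sigma,t_\sigma)$ which agree on their overlaps.
Only the last case needs an argument, and by Lemma \ref{amalgam} it is enough to see that the $u_\sigma$ have depth at most $i$.

Let $u$ be the union of the $u_\sigma$.
For a nonempty set $Y$ of tuples whose conditions use the factor, let $\bigwedge Y$ be the largest partial function which they all extend.
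Uniformity gives
\[\bigcap_{\sigma\in Y}u_\sigma=\Big\{v\in u\ \Big|\ \ell(v)\subseteq\bigwedge Y\Big\}.\]
Under either hypothesis, this set depends only on $(\bigwedge Y)\res(i-1)$.
A strictly decreasing chain of intersections comes from an increasing chain of sets $Y$.
It therefore yields a strictly decreasing chain of partial functions on $i-1$, and such a chain has at most $i$ terms.
\end{proof}

\begin{lem}\label{ccc}
If $n\geq2$, then every $n$-tame iteration is ccc.
\end{lem}

\begin{proof}
Among uncountably many determined conditions, the $\Delta$-system lemma gives two of the same type whose lists have their common items in the same positions.
Their entries agree on overlaps, and two sets have depth at most $2$.
So Lemma \ref{amalgam} lets us build a common extension stage by stage.
\end{proof}

\section{Generic cocycles}\label{generic-section}

Say that a tame iteration \emph{adds a generic $n$-cocycle} $y$ if for each $\beta<\kappa$, one factor at stage $\beta+1$ is $\Tbb(y\res\beta,0,\beta)$ and $y\res(\beta+1)$ is the extension which this factor adds.
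Our goal here is the following preservation theorem.

\begin{thm}\label{nontrivial}
Suppose $1\leq n<\omega$ and $\kappa\geq\omega_n$.
If an $n$-tame iteration adds a generic $n$-cocycle $y$, then it forces that $y$ is nontrivial.
\end{thm}

We will amalgamate conditions indexed by the facets of a sphere.
An \emph{$i$-box} is a set $\prod_{l<i}\{\alpha_l^0,\alpha_l^1\}$, where $\alpha_0^0<\alpha_0^1<\alpha^0_1<\dots<\alpha_{i-1}^1$.
These ordinals are its \emph{corners}.
The only $0$-box is $\{\emptyset\}$.

\begin{lem}\label{box}
Suppose that $\cof(\delta)\geq\omega_i$ and $C\subseteq\delta$ is club.
Suppose each $\sigma\in[\delta]^i$ is assigned a finite list $a_\sigma$ without repetitions and one of countably many types.
Then the assignment is uniform on some $i$-box $Z$ with corners in $C$.
If $i\geq1$, we can also arrange that:
\begin{enumerate}
\item every ordinal below $\delta$ with empty label is below $\alpha_0^0$;
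\item if $\delta$ is a regular cardinal, $\sigma\in Z$, and $v<\delta$ appears in $a_\sigma$, then $\ell(v)$ is late if and only if $v\geq\max\sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
We induct on $i$, the case $i=0$ being trivial.
Let $i\geq1$, and shrink $C$ to have order type $\mu=\cof(\delta)$.
For each limit point $\beta$ of $C$ of cofinality $\omega_{i-1}$, apply the inductive hypothesis to $C\cap\beta$ and the assignment $\tau\mapsto a_{\tau^\frown\beta}$, with the corresponding types.
By Fodor's lemma, stationarily many $\beta$ give the same $(i-1)$-box $Z'$ and the same type.

Let $A_\beta$ be the set of items appearing in the lists $a_{\tau^\frown\beta}$ for $\tau\in Z'$.
If $\delta$ is regular, use Fodor's lemma again to make $A_\beta\cap\beta$ constant.
Now pass to $\mu$ many $\beta$ for which the $A_\beta$ form a $\Delta$-system with root $A$.
We may assume that for $v\in A$ and $\tau\in Z'$, whether and where $v$ appears in $a_{\tau^\frown\beta}$ does not depend on $\beta$.
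Choose two of these ordinals, $\beta^0<\beta^1$, above all elements of $A\cap\delta$, and let $Z=Z'\times\{\beta^0,\beta^1\}$.

Elements of $A$ keep their labels.
The label of an element of $A_{\beta^\varepsilon}\setminus A$ is extended by putting $\beta^\varepsilon$ in the last place.
This witnesses uniformity.
An ordinal below $\delta$ whose label is not late lies in $A$, and so is below $\beta^0$.
This gives (1), using the inductive hypothesis if $i>1$, and it gives one direction of (2).
The other direction holds because $A_{\beta^\varepsilon}\cap\beta^\varepsilon\subseteq A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nontrivial}]
Suppose that $r$ forces $d\dot b=\dot y$.
For each $\sigma\in[\kappa]^n$, choose a determined $r_\sigma\leq r$ which decides $\dot b(\sigma)$.
Let $Z=Z'\times\{\beta^0,\beta^1\}$ be given by Lemma \ref{box} with $\delta=\kappa$.
By clause (2) of that lemma, Lemma \ref{stage} applies at every stage $\alpha$ used by these conditions: its first hypothesis holds if $\ell(\alpha)$ is late, and its second holds otherwise.
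We can therefore build a common extension $q$ of the $r_\sigma$, $\sigma\in Z$, stage by stage, strengthening it as we please along the way.

Fix $L<\omega$ larger than the lengths of all stems in these conditions, and so large that the decided values $\dot b(\sigma)$, $\sigma\in Z$, are supported in $L\times\omega$.
By clause (1) of Lemma \ref{box}, we can choose $q\res\alpha_0^0$ to decide $x_v(L)$ for every $v<\kappa$ with empty label.
Fix $j$ above all the decided values and put $z=(L,j)$.
At each stage $\gamma$ which is a corner of $Z$, extend the stem so that $x_\gamma(L)\geq j$.
Then $U_z$ contains all corners of $Z$ and no ordinal with empty label.

Consider the following element of the augmented chain complex of $\Delta(U_z)$:
\[S=\sum_{\varepsilon\in2^{n-1}}(-1)^{\sum_l\varepsilon(l)}\big(\alpha_0^{\varepsilon(0)},\dots,\alpha_{n-2}^{\varepsilon(n-2)}\big).\]
For $n=1$ it is the empty simplex.
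We have $\partial S=0$.
Writing $\beta S$ for the result of prefixing $\beta$ to every term of $S$, it follows that
\[\partial(\beta^0S)=S\qquad\text{and}\qquad\partial(\beta^1\beta^0S)=\beta^0S-\beta^1S.\]

\begin{claim}
At stage $\beta^1+1$ we can choose $q$ so as to force $y_z(\beta^1\beta^0S)\neq0$.
\end{claim}

\begin{proof}
Work in the extension by $\Rbb_{\beta^1+1}$, below the part of $q$ built so far, and consider the factor $\Tbb(y\res\beta^1,0,\beta^1)$.
If the stage $\beta^1+1$ appears in the lists, then its label is late.
So the conditions which use this factor have the same last index $\beta^*\in\{\beta^0,\beta^1\}$.
We may suppose that each $r_\sigma$ was chosen to use the stage $\max\sigma+1$, and then $\beta^*=\beta^1$.
For $\tau\in Z'$, let $(u_\tau,t_\tau)$ be the entry of $r_{\tau^\frown\beta^1}$ in this factor, taken to be empty if the factor is not used.
Let $w$ consist of the elements of the $u_\tau$, the corners of $Z'$, and $\beta^0$.
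By Lemmas \ref{stage} and \ref{amalgam}, the entries have a common extension $(w,t)$.

Define a function $g$ on $w\cap U_z$ as follows.
It fixes $\beta^0$ and the corners of $Z'$.
Any other $v\in w\cap U_z$ has a label which is nonempty and, as $v<\beta^1$, not late.
Let $g(v)$ be some corner of $Z'$ in the range of $\ell(v)$.
Each list $a_\sigma$ begins with $\sigma$, so by uniformity a corner of $Z$ appears in $a_\sigma$ only if it is an entry of $\sigma$.
Hence $g$ maps $u_\tau\cap U_z$ into $\tau$.

Let $\chi$ be the alternating function of $n-1$ ordinals which has value $1$ at $(\alpha_0^0,\dots,\alpha^0_{n-2})$ and vanishes except on rearrangements of this tuple.
Let $\theta$ be its pullback along $g$ to $\Delta(w\cap U_z)$.
Then $d\theta$ is the pullback of an alternating function of $n$ variables.
As $\tau$ has only $n-1$ elements, $d\theta$ vanishes on each $\Delta(u_\tau\cap U_z)$.
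So adding $d\theta$ to $t_z$ gives a second common extension of the entries.
But
\[d\theta(\beta^0S)=\theta(S)=1.\]
Thus one of the two extensions has $t_z(\beta^0S)\neq0$, and $t_z(\beta^0S)$ is the value it assigns to $y_z(\beta^1\beta^0S)$.
\end{proof}

Now finish the construction of $q$.
It forces that $b_z$ vanishes on every member of $Z$.
It therefore forces $y_z(\beta^1\beta^0S)=b_z(\beta^0S-\beta^1S)=0$, contradicting the claim.
\end{proof}

\section{A linear iteration and its tame extensions}\label{scheme-section}

Fix a set $X^+\subseteq\{1,2,\dots\}\cup\{\omega\}$ which has an element greater than $1$.
We describe an iteration $\Pbb$ together with an $n$-tame extension $\Rbb^n$ for each $n\in X^+$.
The iteration $\Pbb$ adds solutions $b_\rho$ to a list of equations $db_\rho=e_\rho$.
When $b_\rho$ has degree less than $n$, we ask for another solution $\zeta^n_\rho$, computed from objects earlier in the list, and $\Rbb^n$ adds an $\eta^n_\rho$ with $b_\rho=\zeta^n_\rho+d\eta_\rho^n$.

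\begin{defn}\label{scheme}
A \emph{scheme} $\Sbf$ is a set of \emph{rows} $\rho$, each equipped with:
\begin{itemize}
\item a finite \emph{degree} $m_\rho\geq\min X^+$ and a \emph{length} $\lambda_\rho\leq\kappa$;
\item a strictly increasing $h_\rho\colon\lambda_\rho\to\kappa$ with $h_\rho(\beta)>\beta$ for all $\beta$;
\item for each $\sigma\in\lambda_\rho^{m_\rho+2}$, a code for an $\Fbb$-valued Borel function $e_\rho(\sigma)$ of countably many of the variables $x_\alpha$ and $b_{\rho'}(\sigma')$;
\item for each $n\in X^+$ with $n>m_\rho$ and each $\sigma\in\lambda_\rho^{m_\rho+1}$, a code for an $\Fbb$-valued Borel function $\zeta^n_\rho(\sigma)$ of countably many of the variables $x_\alpha$, $b_{\rho'}(\sigma')$, and $\eta^n_{\rho'}(\sigma')$.
\end{itemize}
Here $b_\rho$ stands for an $m_\rho$-cochain on $\lambda_\rho$.
The symbol $\eta^n_\rho$, present only when $m_\rho<n$, stands for an $(m_\rho-1)$-cochain on $\lambda_\rho$.
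The \emph{date} of $x_\alpha$ is $\alpha$, and the date of $b_\rho(\sigma)$ or $\eta^n_\rho(\sigma)$ is $h_\rho(\max\sigma)$.
We require:
\begin{enumerate}
\item The codes for $e_\rho(\sigma)$ and $\zeta^n_\rho(\sigma)$ mention only variables of date less than $h_\rho(\max\sigma)$.
\item The rows can be well-ordered so that the codes of each row mention only earlier rows.
\end{enumerate}

Let $\Pbb=\Pbb(\Sbf)$ be the finite support iteration of length $\kappa$ whose iterand at $\alpha$ is the finite support product of the following factors.
One is the Hechler forcing of $V^{\Pbb_\alpha}$, which adds $x_\alpha$.
The others are the posets $\Tbb(b_\rho\res\beta,e_\rho\res(\beta+1),\beta)$ with $h_\rho(\beta)=\alpha$, which add the $b_\rho\res(\beta+1)$.

For $n\in X^+$ and $\alpha\leq\kappa$, let $\Rbb^n_\alpha=\Pbb_\alpha*\dot\Ubb_\alpha$.
Here $\Ubb_\alpha$ is the finite support iteration, over the rows of degree less than $n$ in an order as in (2), of the posets
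\[\Tbb\big((b_\rho-\zeta^n_\rho)\res\{\beta\mid h_\rho(\beta)<\alpha\}\big).\]
These add the corresponding parts of the $\eta^n_\rho$.
Put $\Rbb^n(\Sbf)=\Rbb^n_\kappa$.
For all $\rho$ and $\beta<\lambda_\rho$ we further require:
\begin{enumerate}
\setcounter{enumi}{2}
\item $\Pbb_{h_\rho(\beta)}$ forces that $e_\rho\res(\beta+1)$ is a cocycle.
\item If $m_\rho<n\in X^+$, then $\Rbb^n_{h_\rho(\beta)}$ forces that $\zeta^n_\rho\res(\beta+1)$ is a cochain with coboundary $e_\rho\res(\beta+1)$.
\end{enumerate}
\end{defn}

The definition is read by recursion on $\alpha$.
The instances of (3) with $h_\rho(\beta)<\alpha$ make $\Pbb_\alpha$ well defined, and the proof of the next lemma shows that those of (4) do the same for $\Rbb^n_\alpha$.

We will often use that $\Tbb(c)$ is the same poset in all models containing $c$.
Consequently, an iteration of such posets commutes with any forcing whose generic is not used in computing the cocycles: performing one after the other is forcing with their product.
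In particular, the choice of the order in (2) does not matter.

\begin{lem}\label{swap}
For $n\in X^+$, the $\Rbb^n_\alpha$ are equivalent to the initial segments of the $n$-tame iteration obtained from $\Pbb$ as follows.
When $m_\rho<n$, replace the factor which extends $b_\rho$ to $\beta+1$ by discrete factors, one for each $\tau\in[\beta]^{m_\rho-1}$, which choose the value $\eta^n_\rho(\beta,\tau)$ among the elements of $\Fbb$ supported in $I_{(\beta,\tau)}$.
Put $b_\rho=\zeta^n_\rho+d\eta^n_\rho$ for these rows.
Compute all other factors as before, in the model generated by the earlier values of the $x_\alpha$ and $b_\rho$.
\end{lem}

\begin{proof}
Break each stage of $\Pbb$ into a finite support iteration of \emph{steps}, each of which forces with one factor.
For a step $\nu$, let $\Pbb_{(\nu)}$ be the iteration before $\nu$.
Define $\Ubb_{(\nu)}$ like $\Ubb_\alpha$, using the parts of the $b_\rho$ added before $\nu$.
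We show by induction on $\nu$ that $\Pbb_{(\nu)}*\dot\Ubb_{(\nu)}$ is well defined and is equivalent to the modified iteration before $\nu$, in a way which preserves the values of all variables.
We prove this simultaneously for all initial segments of the iteration $\Ubb_{(\nu)}$, modifying only the rows in the given segment.

Suppose $\nu$ is a limit.
Each iterand of $\Ubb_{(\nu)}$ consists of finite objects and is the union of the corresponding iterands at earlier steps.
By induction along the rows, $\Pbb_{(\nu)}*\dot\Ubb_{(\nu)}$ is therefore well defined and is the direct limit of its predecessors.

Now consider the passage from $\nu$ to $\nu+1$, and let $\Qbb$ be the factor at step $\nu$.
If $\Qbb$ is not to be replaced, then $\Ubb_{(\nu+1)}=\Ubb_{(\nu)}$, and we simply commute it with $\Qbb$.

Otherwise $\Qbb$ extends some $b=b_\rho$ of degree $m<n$ to $\beta+1$.
Write $\zeta=\zeta^n_\rho$ and $a=b-\zeta$, and split $\Ubb_{(\nu)}$ as $\Ubb^-*\Tbb(a\res\beta)*\Ubb^+$.
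By (1), the iterands in $\Ubb^-$ and $\Ubb^+$ use neither $b(\beta,\cdot)$ nor $\eta^n_\rho(\beta,\cdot)$.
By (2), (4), and the inductive hypothesis, $\zeta\res(\beta+1)$ is available after $\Ubb^-$ and has coboundary $e_\rho\res(\beta+1)$.
So $\Ubb_{(\nu+1)}$ is well defined, and over $\Pbb_{(\nu)}$,
\[\Qbb*\Ubb_{(\nu+1)}\simeq\Ubb^-*\Qbb*\Tbb(a\res(\beta+1))*\Ubb^+.\]

Work after $\Ubb^-$.
A condition $(u,t)\in\Qbb$ determines $a$ on $u\cup\{\beta\}$.
By Lemma \ref{amalgam}, the pairs of the form $((u,t),(u\cup\{\beta\},s))$ are therefore dense in $\Qbb*\Tbb(a\res(\beta+1))$.
Such a pair is determined by $u$ and $s$, since $t=(\zeta+ds)(\beta,\cdot)$.
Conversely, let $s$ be any $(m-1)$-cochain on $u\cup\{\beta\}$ with $(u,s\res u)\in\Tbb(a\res\beta)$.
Then $\zeta+ds$ extends $b\res u$ and has coboundary $e_\rho$ on $u\cup\{\beta\}$, so $s$ does come from such a pair.
Thus the values $s(\beta,\tau)$ are unconstrained, and
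\[\Qbb*\Tbb(a\res(\beta+1))\simeq\Tbb(a\res\beta)\times\Cbb,\]
where $\Cbb$ is the finite support product of the stated discrete factors.
Commuting $\Cbb$ with $\Ubb^+$ gives $\Qbb*\Ubb_{(\nu+1)}\simeq\Ubb_{(\nu)}\times\Cbb$, as required.

Finally, every factor at stage $\alpha$ of the modified iteration is computed from variables of date less than $\alpha$.
So the steps of each stage reassemble into a product.
\end{proof}

We identify $\Rbb^n(\Sbf)$ with this tame iteration.
By definition $\Pbb(\Sbf)$ embeds completely into it, and the two coincide when $n=\min X^+$.
Since $X^+$ has an element greater than $1$, Lemma \ref{ccc} shows that all of these posets are ccc.
Their generic filters are determined by the values of the variables.
It follows that any name for a real or for an element of $\Fbb$ is equivalent to a Borel function of countably many variables.

The \emph{generic row of degree $n$} has length $\kappa$, has $h(\beta)=\beta+1$, and has all of its functions $e(\sigma)$ and $\zeta^{n'}(\sigma)$ equal to zero.

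\begin{lem}\label{basic}
For any scheme $\Sbf$, the poset $\Pbb(\Sbf)$ forces that $\langle x_\alpha\mid\alpha<\kappa\rangle$ is cofinal in $(\omega^\omega,<^*)$, and so that $\mathfrak b=\mathfrak d=\kappa$.
If $n\in X^+$ is finite, $\kappa\geq\omega_n$, and $\Sbf$ contains the generic row of degree $n$, then it also forces $\lim^n\Abf\neq0$.
\end{lem}

\begin{proof}
By the ccc, every real lies in some $V^{\Pbb_\alpha}$ with $\alpha<\kappa$, and is then dominated by $x_\alpha$.
Lemma \ref{swap} leaves the factors of a row of degree $n$ unchanged in $\Rbb^n(\Sbf)$.
So by Theorem \ref{nontrivial}, the cocycle added by the generic row is nontrivial in $V^{\Rbb^n(\Sbf)}$, and hence in $V^{\Pbb(\Sbf)}$.
Now apply Lemma \ref{known}.
\end{proof}

Say that $\Sbf'$ \emph{extends} $\Sbf$ if every row of $\Sbf$ is a row of $\Sbf'$, with the same data.

\begin{lem}\label{subscheme}
If $\Sbf'$ extends $\Sbf$, then the natural inclusions $\Pbb_\alpha(\Sbf)\subseteq\Pbb_\alpha(\Sbf')$ and $\Rbb^n_\alpha(\Sbf)\subseteq\Rbb^n_\alpha(\Sbf')$ are complete for all $\alpha\leq\kappa$ and $n\in X^+$.
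\end{lem}

\begin{proof}
We treat $\Pbb$ by induction on $\alpha$.
At a limit $\alpha$, any condition lies in some $\Pbb_\gamma(\Sbf')$ with $\gamma<\alpha$, and a reduction of it to $\Pbb_\gamma(\Sbf)$ is also a reduction to $\Pbb_\alpha(\Sbf)$.

For the successor step, let $W\subseteq W'$ be the two extensions at stage $\alpha$.
The iterands have the form $\Hbb^W\times\Qbb$ and $\Hbb^{W'}\times\Qbb\times\Qbb'$, where $\Hbb$ is Hechler forcing and $\Qbb\in W$.
Let $E\in W$ be dense open in $\Hbb^W\times\Qbb$.
For each $q\in\Qbb$, the set $\{p\mid\exists q'\leq q\ (p,q')\in E\}$ is dense in $\Hbb^W$, so it contains a maximal antichain lying in $W$.
That antichain is countable and remains maximal in $\Hbb^{W'}$ by $\mathbf\Pi^1_1$-absoluteness.
Hence $E$ is predense in the larger iterand.

For $\Rbb^n_\alpha$, order the rows of $\Sbf'$ with those of $\Sbf$ first.
Then $\Pbb_\alpha(\Sbf)*\dot\Ubb_\alpha(\Sbf)$ is complete in $\Pbb_\alpha(\Sbf')*\dot\Ubb_\alpha(\Sbf)$, which is an initial segment of $\Pbb_\alpha(\Sbf')*\dot\Ubb_\alpha(\Sbf')$.
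This embedding preserves the values of the variables, so it agrees with the inclusion of the tame iterations.
\end{proof}

The proof for a given $\alpha$ uses only the requirements of Definition \ref{scheme} at earlier stages.
So, by induction on the stage, requirements (3) and (4) can be checked in any smaller scheme which contains the variables they mention.
In particular, the union of a chain of schemes is a scheme.
We can also add rows.

\begin{lem}\label{addrow}
Suppose $\min X^+<k<\omega$ and $\dot e$ is a $\Pbb(\Sbf)$-name for a $k$-cocycle on $\kappa$.
Suppose that $\Rbb^n(\Sbf)$ forces $\dot e$ to be trivial whenever $k\leq n\in X^+$.
Then $\Sbf$ has an extension $\Sbf'$, with one more row, such that $\Pbb(\Sbf')$ forces $\dot e$ to be trivial.
\end{lem}

\begin{proof}
For each such $n$, fix an $\Rbb^n(\Sbf)$-name $\dot\zeta^n$ for a cochain with coboundary $\dot e$.
Represent the values of $\dot e$ and of the $\dot\zeta^n$ by Borel functions of countably many variables.
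As $\kappa$ is regular and uncountable, there is a strictly increasing $h\colon\kappa\to\kappa$ with $h(\beta)>\beta$ which satisfies requirement (1) for these functions.
These data form a row of degree $k-1$ and length $\kappa$, which we place last.
Requirements (3) and (4) hold by the preceding remark.
The new row adds a cochain $b$ with $db=e$.
\end{proof}

\section{Simultaneous nonvanishing}\label{zfc-section}

Call a scheme \emph{small} if it has at most $\kappa$ rows.
If $\kappa^{\aleph_0}=\kappa$, then we may take the posets of a small scheme to have size $\kappa$.
Both of our theorems use the following bookkeeping.

\begin{lem}\label{book}
Assume $\kappa^{\aleph_0}=\kappa$ and $2^\kappa=\kappa^+$, and let $K$ be a set of positive integers.
Suppose that whenever $\Sbf$ is small, $k\in K$, and $\dot e$ is a $\Pbb(\Sbf)$-name for a $k$-cocycle on $\kappa$, there is a small extension $\Sbf'$ such that $\Pbb(\Sbf')$ forces $\dot e$ to be trivial.
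Then every small scheme has an extension $\Sbf^*$ such that $\Pbb(\Sbf^*)$ forces $\lim^k\Abf=0$ for all $k\in K$.
\end{lem}

\begin{proof}
Up to equivalence, a small scheme has at most $\kappa^+$ names for cocycles on $\kappa$.
Starting from the given scheme, we can therefore build a continuous chain $\langle\Sbf_\xi\mid\xi<\kappa^+\rangle$ of small schemes in which each $\Pbb(\Sbf_\xi)$-name for a cocycle with degree in $K$ is trivialized at some later step.
Let $\Sbf^*$ be the union.
A $\Pbb(\Sbf^*)$-name for a cocycle on $\kappa$ depends on at most $\kappa$ variables.
By Lemma \ref{subscheme}, it is equivalent to a $\Pbb(\Sbf_\xi)$-name for a cocycle, for some $\xi$.
Lemmas \ref{known} and \ref{basic} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zfc}]
For (1), let $X^+=\{1,2,\dots\}$ and let $\Sbf$ consist of the generic rows of all degrees.
Then $\Pbb(\Sbf)$ is ccc and has size $\kappa$, so it forces $2^{\aleph_0}\leq\kappa$.
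The rest is Lemma \ref{basic}.

For (2), let $X^+=\{1,\dots,n\}$ and begin with the generic rows of degrees $1,\dots,n$.
If $k>n$, then no element of $X^+$ is at least $k$, so Lemma \ref{addrow} applies to every name for a $k$-cocycle.
Use Lemma \ref{book} with $K=\{k\mid k>n\}$, followed by Lemma \ref{basic}.
\end{proof}

\section{Iterations of weakly compact length}\label{wc-section}

Throughout this section $\kappa$ is weakly compact.
The remaining ingredient of Theorem \ref{main} is the following.

\begin{thm}\label{vanish}
Suppose $\Sbf$ is small, $1\leq k<n\in X^+$, and $\dot e$ is an $\Rbb^n(\Sbf)$-name for a $k$-cocycle on $\kappa$.
Then $\Sbf$ has a small extension $\Sbf'$ such that $\Rbb^n(\Sbf')$ forces $\dot e$ to be trivial.
\end{thm}

We use two standard consequences of weak compactness.
The first is that $\kappa\to(\kappa)^i_\omega$ for all finite $i$.
The second is that if $M\prec H_{\kappa^+}$ is transitive, has size $\kappa$, contains $\kappa$, and is closed under sequences of length less than $\kappa$, then there is an elementary $j\colon M\to N$ with critical point $\kappa$, where $N$ is transitive, has size $\kappa$, and has the same closure (see \cite[\S16]{Cummings}).

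The next lemma is a form of the higher-dimensional $\Delta$-system lemma of \cite{BLH,LH}.
We include a proof in our notation.

\begin{lem}\label{delta}
Suppose $H\in[\kappa]^\kappa$ and lists $a_\sigma$ and types are assigned to the $\sigma\in[H]^i$.
There is $H'\in[H]^\kappa$ such that the type is constant on $[H']^i$ and the assignment is uniform on every aligned subset of $[H']^i$.
\end{lem}

\begin{proof}
Find $H^*\in[H]^\kappa$ on which the type and the length of $a_\sigma$ are constant, and on which the truth of each equation $a_\sigma(p)=a_\tau(p')$ depends only on the order pattern of $(\sigma,\tau)$.
Let $J_p$ be the set of places $l$ such that changing only the $l$th entry of a tuple $\sigma\in[H^*]^i$ changes $a_\sigma(p)$.
Two increasing tuples which agree on $J_p$ can each be moved to their coordinatewise maximum by single changes outside $J_p$.
So $a_\sigma(p)$ depends only on $\sigma\res J_p$.

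Let $H'$ consist of every other element of $H^*$.
Suppose $\sigma,\tau\in[H']^i$ are aligned and $a_\sigma(p)=a_\tau(p')$.
If $\sigma(l)\neq\tau(l)$, then $\sigma(l)$ is not an entry of $\tau$.
Replacing it by its successor in $H^*$ preserves the order pattern of $(\sigma,\tau)$, and so preserves $a_\sigma(p)$.
Hence $l\notin J_p$.
Thus $\sigma$ and $\tau$ agree on $J_p$.
This gives $a_\tau(p)=a_\sigma(p)=a_\tau(p')$, and so $p=p'$.
We may therefore give $a_\sigma(p)$ the label $\sigma\res J_p$.
\end{proof}

We would like to pass from conditions indexed by $i$-tuples to conditions indexed by their initial segments.
Restricting the conditions will not do, because a stage may have $\kappa$ factors and so $r_{\tau^\frown\gamma}\res\gamma$ need not stabilize as $\gamma$ grows.
Instead we enlarge the scheme until it contains a limit of these conditions.

\begin{lem}\label{stepdown}
Suppose $\Sbf$ is small, $n\in X^+$, $1\leq i\leq n$ is finite, and $H\in[\kappa]^\kappa$.
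Let $r_\sigma\leq r$ be conditions in $\Rbb^n(\Sbf)$ for $\sigma\in[H]^i$.
Then there are $H'\in[H]^\kappa$, $L<\omega$, a small extension $\Sbf'$, and conditions $r_\tau\leq r$ in $\Rbb^n(\Sbf')$ for $\tau\in[H']^{i-1}$, such that every generic $G\subseteq\Rbb^n(\Sbf')$ has the following property.

If $Y\subseteq[H']^{i-1}$ is finite, nonempty, and aligned, and $r_\tau\in G$ for all $\tau\in Y$, then for unboundedly many $\gamma\in H'$:
\begin{enumerate}
\item $r_{\tau^\frown\gamma}\in G$ for all $\tau\in Y$;
\item $x_\gamma(l)\geq x_v(l)$ whenever $l\geq L$ and $v$ is an entry of a member of $Y$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\Rbb=\Rbb^n(\Sbf)$.
By strengthening the $r_\sigma$, we may assume that they are determined and that $\max\sigma\in\dom(r_\sigma)$.
Take $H'$ from Lemma \ref{delta}, and let $L$ be the common length of the stem of $r_\sigma(\max\sigma)$ for $\sigma\in[H']^i$.
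Choose $j\colon M\to N$ as above with $\Sbf$, $r$, $H'$, and $\vec r=\langle r_\sigma\mid\sigma\in[H']^i\rangle$ in $M$.

Let $\Sbf'$ be the truncation of $j(\Sbf)$ at $\kappa$.
That is, each row $\rho$ of $j(\Sbf)$ is shortened to $\{\beta\mid h_\rho(\beta)<\kappa\}$.
Then $\Sbf'$ is a small scheme in $V$, and $\Rbb^n(\Sbf')$ is the initial segment $j(\Rbb)_\kappa$.
To see this, induct on the stage.
The posets so far are ccc, so names for reals are given by Borel codes, and all of these lie in $N$ because $N$ is closed under countable sequences.
Hence $N$ and $V$ have the same determined conditions at the next stage, and they agree about the requirements of Definition \ref{scheme}.

The codes are countable objects, so the truncation of the row $j(\rho)$ is just $\rho$, with the rows it mentions renamed by $j$.
We identify $\rho$ with this truncation.
Then $\Sbf'$ extends $\Sbf$, and $j\res\Rbb$ becomes the inclusion of Lemma \ref{subscheme}.
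Let $\gamma^*=\min(j(H')\setminus\kappa)$, and define
\[r^*_\tau=j(\vec r\,)_{\tau^\frown\gamma^*},\qquad r_\tau=r^*_\tau\res\kappa.\]
Since $r^*_\tau\leq j(r)$ and $\dom(j(r))\subseteq\kappa$, we have $r_\tau\leq r$.

We verify the conclusion by a density argument.
Fix $Y$, an ordinal $\delta<\kappa$, and $q\in\Rbb^n(\Sbf')$ below $r_\tau$ for all $\tau\in Y$.
In $N$, the conditions $r^*_\tau$ for $\tau\in Y$ form a uniform family whose indices all end in $\gamma^*$.
Apply Lemma \ref{stage}(1) at the stages from $\kappa$ on.
This gives $q^*\in j(\Rbb)$ below $q$ and all of these $r^*_\tau$, with a stem of length $L$ at stage $\gamma^*$.
By increasing the second coordinate of that Hechler condition, we make $q^*$ force (2) for $\gamma^*$.
Then extend $q^*$ to be determined, and put $q'=q^*\res\kappa$.

Let $E$ be the finite set of those factors used by $q'$ which are Hechler factors or belong to rows of $\Sbf$.
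Their indices, and the entries of $q'$ in them, lie in the range of $j$.
By elementarity, there are $\gamma\in H'\setminus\delta$ and a determined $\bar q\in\Rbb$ such that:
\begin{itemize}
\item $\bar q\leq r_{\tau^\frown\gamma}$ for all $\tau\in Y$, and $\bar q$ forces (2) for $\gamma$;
\item $\bar q$ has the same entry as $q'$ in every factor in $E$.
\end{itemize}
Any factor used by both $\bar q$ and $q'$ is in $E$.
So the two are compatible in $\Rbb^n(\Sbf')$: combine their entries, and in each Hechler factor take the maximum of the second coordinates.
A common extension lies below $q$ and forces (1) and (2) for $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vanish}]
It is enough to show that for each $r\in\Rbb^n(\Sbf)$, some condition below $r$ in some small extension forces $\dot e$ to be trivial.
Indeed, we can then recursively build a chain of small schemes and an antichain of such conditions, stopping when the antichain is maximal in the current poset.
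The recursion stops at a countable step, as otherwise the union of the first $\omega_1$ schemes would contradict the ccc.

So fix $r$.
For $\sigma\in[\kappa]^{k+1}$, choose $r_\sigma\leq r$ deciding $\dot e(\sigma)$.
Find $H_{k+1}\in[\kappa]^\kappa$ on which the decided value is a constant $e^*\in\Fbb$.
Apply Lemma \ref{stepdown} for $i=k+1,k,\dots,1$ in turn, which is possible since $k+1\leq n$.
We obtain sets $H_{k+1}\supseteq\dots\supseteq H_0$, a small extension $\Sbf'$, and conditions $r_\tau\leq r$ for $\tau\in[H_i]^i$ and $i\leq k+1$.
Fix $L$ above the integers given by the lemma, and so large that $e^*$ is supported in $L\times\omega$.
Let $G\subseteq\Rbb^n(\Sbf')$ be generic with $r_\emptyset\in G$.
By Lemma \ref{subscheme}, the conclusions of all $k+1$ applications hold for $G$.
We show that $e$ is trivial in $V[G]$.

A \emph{flag} is a sequence of sets $s_1\subset\dots\subset s_i$ with $|s_l|=l$ for each $l$.

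\begin{claim}
There are an unbounded $B\subseteq\kappa$ and a map $\varphi$, from the nonempty subsets of $B$ of size at most $k+1$ into $\kappa$, such that:
\begin{itemize}
\item $\varphi(\{v\})=v$ for $v\in B$;
\item $x_{\varphi(s)}(l)\geq x_v(l)$ whenever $v\in s$ and $l\geq L$;
\item $e(\varphi(s_1),\dots,\varphi(s_{k+1}))=e^*$ for every flag of length $k+1$ in $B$.
\end{itemize}
\end{claim}

\begin{proof}
List the nonempty subsets of $\kappa$ of size at most $k+1$ in order type $\kappa$, each after its proper subsets.
We recursively choose $\varphi(s)\in H_{|s|-1}$ above all earlier values, so that $r_{(\varphi(s_1),\dots,\varphi(s_i))}\in G$ for every flag ending in $s$.

Given $s$ of size $i$, let $Y$ be the set of tuples $(\varphi(s_1),\dots,\varphi(s_{i-1}))$ which come from flags with $s_i=s$.
If $i=1$, then $Y=\{\emptyset\}$.
The set $Y\subseteq[H_{i-1}]^{i-1}$ is aligned because $\varphi$ is injective so far, and $r_\tau\in G$ for all $\tau\in Y$.
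Let $\varphi(s)$ be a sufficiently large $\gamma$ as in Lemma \ref{stepdown}.

Finally, put $B=\{\varphi(\{\alpha\})\mid\alpha<\kappa\}$ and reindex $\varphi$ along the bijection $\alpha\mapsto\varphi(\{\alpha\})$.
\end{proof}

Consider two augmentation-preserving chain maps from the $k$-skeleton of $\Delta(B)$ to $\Delta(\kappa)$.
One is the inclusion.
The other, which we call $\psi$, is barycentric subdivision followed by $\varphi$.
Both send a simplex $\sigma$ into the acyclic complex
\[K_\sigma=\Delta(\{\varphi(s)\mid\emptyset\neq s\subseteq\sigma\}).\]
By the acyclic carrier theorem \cite[\S13]{Munkres}, there is a chain homotopy $P$ such that $P\sigma$ is a chain in $K_\sigma$ and
\[\sigma-\psi\sigma=\partial P\sigma+P\partial\sigma.\]
Note that if $z\in I_\sigma\setminus(L\times\omega)$, then $K_\sigma\subseteq\Delta(U_z)$ by the claim.

Define a $(k-1)$-cochain $b$ on $B$ as follows.
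If $z\notin L\times\omega$, put $b_z(\tau)=e_z(P\tau)$ for tuples $\tau$ from $B\cap U_z$.
If $z\in L\times\omega$, let $b_z$ be any cochain on $\Delta(B\cap U_z)$ with $db_z=e_z$.
Each $b(\tau)$ has finite support, since $P\tau$ is a finite chain and $I_\tau\cap(L\times\omega)$ is finite.

Now let $z\notin L\times\omega$ and let $\sigma$ be a $k$-simplex of $\Delta(B\cap U_z)$.
Then $e_z(\psi\sigma)=0$ by the claim, and $e_z(\partial P\sigma)=0$ because $e$ is a cocycle.
Hence
\[e_z(\sigma)=e_z(P\partial\sigma)=db_z(\sigma).\]
So $e\res B=db$, and $e$ is trivial by Lemma \ref{known}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $X^+=X\cup\{\omega\}$, and let $K$ be the set of positive integers not in $X$.
We check the hypothesis of Lemma \ref{book}.
Suppose $\Sbf$ is small, $k\in K$, and $\dot e$ is a $\Pbb(\Sbf)$-name for a $k$-cocycle on $\kappa$.
Put $n_0=\min X^+$, so that $k\neq n_0$.

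If $k<n_0$, then Theorem \ref{vanish} gives the required extension, because $\Pbb$ and $\Rbb^{n_0}$ coincide for every scheme.

Suppose $k>n_0$.
As $k\notin X^+$, every $n\in X^+$ with $n\geq k$ satisfies $n>k$.
Apply Theorem \ref{vanish} once for each such $n$, and take the union of the resulting countable chain of schemes.
This union is small, and by Lemma \ref{subscheme} it satisfies the hypothesis of Lemma \ref{addrow}.
That lemma gives the required extension.

Now apply Lemma \ref{book} to the scheme consisting of the generic rows with degrees in $X$.
The resulting poset $\Pbb(\Sbf^*)$ is ccc and forces $\lim^k\Abf=0$ for all $k\in K$.
By Lemma \ref{basic}, it forces $\mathfrak b=\mathfrak d=\kappa$ and $\lim^n\Abf\neq0$ for all $n\in X$.
\end{proof}

\end{document}
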